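\documentclass[10pt, reqno]{amsart}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Group Structures on the Jacobian of a Weighted Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C25 (primary); 14T20, 05C50, 11U05 (secondary)}
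\keywords{Weighted Graph, Tropical Jacobian, Local-Global Principle, Universality, Undecidability}

\begin{document}

\begin{abstract}
Baker and Faber attached a finitely generated Abelian group $J(G,\ell)$ to a graph $G$ with real edge lengths $\ell$, determined when it is finite, and asked which groups occur when $G$ is fixed and $\ell$ varies. For $2$-connected $G$, we give the order of $J(G,\ell)$ when it is finite, and we prove a local-global principle for its torsion when it is infinite. As applications, we find the infinite groups that occur for every $2$-connected graph on $n$ vertices, and all infinite groups that occur for a sufficiently fine subdivision of a given one. We then show that the general question encodes arbitrary Diophantine equations over $\QQ$. Combined with the recent Diophantine definition of $\ZZ$ in $\QQ$, this produces a single graph $G$ for which no algorithm decides whether a given group is of the form $J(G,\ell)$.
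\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a finite graph \cite{BHN, BN} is a finite group, while the Jacobian of a tropical curve \cite{MZ} is a real torus. Baker and Faber \cite{BF} connected the two by defining the Jacobian $J(G,\ell)$ of a graph $G$ with positive real edge lengths $\ell$. It is the subgroup of the tropical Jacobian generated by differences of vertices, and the whole torus is recovered as a direct limit over subdivisions. Since $J(G,\ell)$ is the product of the Jacobians of the maximal $2$-connected subgraphs \cite[Cor.~2.14]{BF}, we assume in this introduction that $G$ is $2$-connected, with $n \geq 2$ vertices and genus $g$.

The structure theorems of \cite{BF} treat two extremes. The group $J(G,\ell)$ is finite exactly when the lengths are commensurable \cite[Thm.~2.15]{BF}, and it is free of rank $n-1$ when they are linearly independent over $\QQ$ \cite[Thm.~2.16]{BF}. The introduction to that paper poses the problem of describing all groups that \textbf{occur} for a fixed graph $G$, meaning that they are isomorphic to $J(G,\ell)$ for some $\ell$. That problem is the subject of this article. The closest later work known to us is that of Richman \cite{Ri}, who bounds the number of torsion points on the Abel-Jacobi image for very general lengths, and that of Gaudet, Jensen, Ranganathan, Wawrykow and Weisman \cite{GJRWW}, who realize finite groups as Jacobians when the graph is allowed to vary.

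Our basic tool, proved in \S\ref{Sec: Slope}, is a local-global principle. Multiplying each length by its own positive rational number preserves the rank of $J(G,\ell)$. We show that when this rank is positive, the Sylow subgroups of the torsion can be adjusted independently of one another, at all primes at once.

In \S\ref{Sec: Groups} we apply these ideas. For integer lengths, the order of $J(G,\ell)$ is the sum of the weights of the spanning trees divided by their greatest common divisor, and every sufficiently large finite cyclic group occurs. The group $\ZZ^r \times \ZZ/N\ZZ$ occurs for all $1 \leq r \leq n-2$ and all $N \geq 1$. For fine models of a tropical curve we obtain the complete list of infinite groups: if $G$ arises by dividing each edge of a $2$-connected graph into at least $g+2$ pieces, if $1 \leq r \leq n-1$, and if $A$ is finite, then $\ZZ^r \times A$ occurs if and only if $A$ can be generated by $\min(g, n-1-r)$ elements.

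Our main result, in \S\ref{Sec: Universality}, shows that no such list can be given for all graphs. For $n \geq g+2$, put
\[
S(G) = \{ N \geq 1 : \ZZ^{n-1-g} \times (\ZZ/N\ZZ)^g \text{ occurs for } G \}.
\]
Given any nonempty Diophantine set of nonzero rational numbers, we construct a graph $G$ for which $S(G)$ is the set of divisors of their numerators. Hilbert's tenth problem over $\QQ$ was recently answered in the negative \cite{OAI}, and $\ZZ$ has been shown to be Diophantine in $\QQ$; see Bhargava and Burungale \cite[Thm.~A]{BB}. It follows that \emph{the sets $S(G)$ are exactly the nonempty recursively enumerable sets of positive integers that are closed under taking divisors}. In particular, the problem of Baker and Faber is undecidable for one particular graph. The preprints \cite{OAI, BB} are used only in Theorem~\ref{Thm: RE} and Remark~\ref{Rem: Uniform}.

The construction starts from von Staudt's encoding of arithmetic by points and lines, as do the universality theorems of Mn\"ev \cite{Mn} for configuration spaces and of Belkale and Brosnan \cite{BeBr} for graph hypersurfaces. The additional difficulty here is that we may prescribe only the isomorphism class of one group. This single condition has to impose every incidence, exclude every degenerate configuration, and detect a congruence modulo $N$.

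\section{The Slope Space}
\label{Sec: Slope}

In this section we express the Jacobian in terms of a subspace of $\QQ^E$, and we prove the local-global principle by moving this subspace under the diagonal torus.

\subsection{Slopes and Torsion}

A graph $G = (V,E)$ is a finite connected multigraph with a fixed orientation; the edge $e$ runs from $e^-$ to $e^+$. We write $n = \#V$ and $g = \#E - n + 1$. We call $G$ \textbf{2-connected} if $n \geq 2$ and its geometric realization stays connected after any one point is removed. Such a graph has no loops or bridges, and any two of its edges lie on a common cycle.

We identify edges and vertices with the standard basis vectors of $\ZZ^E$ and $\ZZ^V$, and we multiply vectors coordinatewise. Define $\partial: \ZZ^E \to \ZZ^V$ by $\partial e = e^+ - e^-$. Its image is the direct summand $\Div^0(G)$ of vectors with sum zero. Elements of its kernel, over any coefficient ring, are called \textbf{flows}. It will be convenient to allow lengths of either sign in the next definition.

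\begin{define}
Let $\ell \in (\RR^\times)^E$. The \textbf{slope space} $W(\ell)$ is the space of all $s \in \QQ^E$ admitting a \textbf{potential}, that is, a function $f : V \to \RR$ with
\[
f(e^+) - f(e^-) = \ell_e s_e \qquad \text{for all } e \in E.
\]
We write $W(\ell)_\ZZ = W(\ell) \cap \ZZ^E$.
\end{define}

Equivalently, $W(\ell)$ is defined by the \textbf{cycle equations} $\sum_e \gamma_e \ell_e s_e = 0$, where $\gamma$ runs over the unit flows around the cycles of $G$. Note that $W(\ell/t) = tW(\ell)$ for $t \in (\QQ^\times)^E$. If $\RR$ is regarded as a vector space over $\QQ$, the potentials are the parallel redrawings of $G$ with edge directions $\ell_e$, in the sense of \cite{Wh}.

Suppose $\ell$ is positive. Then $\partial$ is injective on $W(\ell)$, because $\sum_e \ell_e s_e^2 = \sum_x f(x) (\partial s)_x$. By \cite[Thm.~2.8]{BF},
\begin{equation} \label{Eq: Jacobian}
J(G,\ell) \cong \Div^0(G) / \partial W(\ell)_\ZZ,
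\end{equation}
and the reader may take this as the definition.

Let $p$ be a prime. For a subspace $X \subset \QQ_p^E$ on which $\partial$ is injective, let $\Tor_p(X)$ be the torsion subgroup of $\ZZ_p^V / \partial(X \cap \ZZ_p^E)$. Such subspaces form an open subset of the Grassmannian, and the isomorphism class of $\Tor_p(X)$ is locally constant there. Indeed, nearby subspaces have nearby integral bases, and the Smith normal form of a matrix of full column rank is unchanged by a small perturbation. Subspaces of $\QQ^E$ will be identified with their $\QQ_p$-spans.

\begin{lem} \label{Lem: Basic}
Let $\ell \in (\RR^\times)^E$, $W = W(\ell)$ and $k = \dim W$.
\begin{enumerate}
\item If $\ell$ is positive, then $J(G,\ell) \cong \ZZ^{n-1-k} \times \prod_p \Tor_p(W)$, and the torsion subgroup can be generated by $\min(g,k)$ elements.
\item If $B \subset E$ and the projection $W \to \QQ^B$ is onto, then $B$ is a forest.
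\item If $e$ is not a bridge, then replacing $\ell_e$ by a number outside the $\QQ$-span of the lengths replaces $W$ by $\{s \in W : s_e = 0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The isomorphism in (1) and the bound $k$ follow from \eqref{Eq: Jacobian}. The bound $g$ holds because $J(G,\ell)$ is the quotient of the free group $\ZZ^E / W_\ZZ$ by the integral flows, which have rank $g$. For (2), the equation of a cycle contained in $B$ fails for the basis vector of any edge of that cycle. For (3), the new equation of a cycle through $e$ forces $s_e = 0$, and when $s_e = 0$ the old and new equations agree.
\end{proof}

\subsection{A Local-Global Principle}

Let $\Sigma_p(\ell)$ be the closure of $\{ tW(\ell) : t \in (\QQ_p^\times)^E \}$ in the Grassmannian of $\QQ_p^E$. This set is stable under $(\QQ_p^\times)^E$, and it does not change when $\ell$ is multiplied by an element of $(\QQ^\times)^E$. We say that $\ell$ \textbf{locally realizes} a finite $p$-group if the group is isomorphic to $\Tor_p(X)$ for some $X \in \Sigma_p(\ell)$ on which $\partial$ is injective.

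\begin{thm} \label{Thm: Local-Global}
Let $G$ be $2$-connected, let $\ell \in (\RR^\times)^E$, and suppose that $r = n - 1 - \dim W(\ell)$ is positive. For a finite Abelian group $A$, the following are equivalent:
\begin{enumerate}
\item There is a positive $\ell' \in (\QQ^\times)^E \ell$ with $J(G,\ell') \cong \ZZ^r \times A$.
\item Every nontrivial Sylow subgroup of $A$ is locally realized by $\ell$.
\end{enumerate}
\end{thm}

The proof rests on two known facts, whose short proofs we include. Let $K_G(t) = \sum_T \prod_{e \in T} t_e$ be the \textbf{Kirchhoff polynomial}, where $T$ runs over the spanning trees of $G$.

\begin{lem} \label{Lem: Irreducible}
If $G$ is $2$-connected, then $K_G$ is irreducible over $\CC$.
\end{lem}

\begin{proof}
The polynomial is homogeneous and has degree one in each variable. A factorization would therefore split $E$ into nonempty sets $E_1, E_2$ such that all spanning trees have equally many edges in $E_1$. Take a cycle $C$ through $e_1 \in E_1$ and $e_2 \in E_2$, and extend $C - e_2$ to a spanning tree $T$. Then $T - e_1 + e_2$ is also a spanning tree, a contradiction.
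\end{proof}

The second fact is a weak form of Ekedahl's sieve \cite{Ek}.

\begin{lem} \label{Lem: Sieve}
Let $F_1, \ldots, F_q \in \ZZ[t_1, \ldots, t_m]$ have no nonconstant common factor over $\CC$. Suppose that for each prime $p$, some $F_i$ is nonzero at some point of $\FF_p^m$. Then every congruence class $a + Q\ZZ^m$ contains a positive vector $t$ such that each common prime divisor of the $F_i(t)$ divides $Q$.
\end{lem}

\begin{proof}
The common zero set $Z \subset \CC^m$ is empty or has codimension at least two. The positive vectors in a congruence class are Zariski dense, so we may assume that $a$ is positive and $a \notin Z$. Let $P$ be the product of the primes that divide all $F_i(a)$ but not $Q$. Choose a positive integer vector $b$ such that no prime factor of $P$ divides all $F_i(a + Qb)$, and such that the line $a + \CC b$ misses $Z$. This is possible because the first condition holds on a congruence class modulo $P$, and the second holds off a proper subvariety.

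The polynomials $F_i(a + xQb) \in \ZZ[x]$ have no common root, so the ideal they generate contains an integer $c \neq 0$. Choose $x > 0$ congruent to $1$ modulo $P$ and divisible by every prime factor of $c$ not dividing $P$. Then $t = a + xQb$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Local-Global}]
Lemma~\ref{Lem: Basic}(1) shows that (1) implies (2). For the converse we may assume $\ell$ is positive. Let $s^1, \ldots, s^k$ be a basis of $W_\ZZ$, where $W = W(\ell)$. Let $M(t)$ be the $(n-1) \times k$ matrix with columns $\partial(ts^i)$, the row of one vertex being omitted. Its entries are integral linear forms in $t$. We check that its $k \times k$ minors satisfy the hypotheses of Lemma~\ref{Lem: Sieve}.

Given $p$, choose $B \subset E$ such that $W_\ZZ / pW_\ZZ \to \FF_p^B$ is bijective. By Lemma~\ref{Lem: Basic}(2), $B$ is a forest, so $\partial$ is injective on $\FF_p^B$. Hence $M(t)$ has rank $k$ modulo $p$ when $t$ is the indicator vector of $B$.

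Next, let $f^i$ be a potential for $s^i$. Then $\partial(ts^i)$ is the image of $f^i$ under the Laplacian with conductances $t_e/\ell_e$. The $f^i$ are linearly independent over $\RR$ modulo constants. Completing them to a basis, we extend $M(t)$ to a square matrix whose determinant, by the matrix-tree theorem, is a nonzero constant times $K_G(t/\ell)$. By Laplace expansion, a common factor of the minors of $M(t)$ divides this irreducible polynomial of degree $n-1$. The factor has degree at most $k < n-1$, so it is constant.

For each $p \mid \#A$, local constancy gives $t_p \in (\QQ_p^\times)^E$ such that $\Tor_p(t_pW)$ is the Sylow $p$-subgroup $A_p$. After multiplying by a scalar, we have $t_p \in \ZZ_p^E$. Hence there is a congruence class modulo a power $Q$ of $\#A$ on which $\Tor_p(tW) \cong A_p$ for all $p \mid \#A$. Take $t$ in this class as in Lemma~\ref{Lem: Sieve}. If $p \nmid \#A$, then $M(t)$ has rank $k$ modulo $p$. The vectors $ts^i$ then form a basis of $tW \cap \ZZ_p^E$, and $\Tor_p(tW) = 0$. Thus $\ell' = \ell/t$ satisfies (1).
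\end{proof}

\begin{cor} \label{Cor: Divisible}
Let $G$ be $2$-connected, and let $\ell \in (\RR^\times)^E$ satisfy $k = \dim W(\ell) \leq n-2$. If $N \geq 1$ and $\partial W(\ell)_\ZZ \subset N\ZZ^V$, then $\ZZ^{n-1-k} \times (\ZZ/N\ZZ)^k$ occurs for $G$.
\end{cor}

\begin{proof}
Fix $p \mid N$ and choose a forest $B$ as in the previous proof. Let $(w^b)_{b \in B}$ be the basis of $W(\ell)_\ZZ \otimes \ZZ_p$ that projects to the standard basis of $\ZZ_p^B$. For $u \in \{0,1\}^B$, put $t_b = 1 + Nu_b$ on $B$ and $t_e = 1$ elsewhere. These are $p$-adic units, and
\[
N^{-1}\partial(tw^b) = N^{-1}\partial w^b + u_b \, \partial b .
\]
The vectors $\partial b$ are part of a basis of $\ZZ_p^V$. In that basis, the matrix formed by the displayed vectors has a minor $\det(C + \operatorname{diag}(u))$ with $C$ integral and independent of $u$. This polynomial has degree one in each $u_b$ and leading term $\prod u_b$, so it is a unit for some $u \in \{0,1\}^B$. For this choice, $\Tor_p(tW(\ell)) \cong (\ZZ_p/N\ZZ_p)^k$. Now apply Theorem~\ref{Thm: Local-Global}.
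\end{proof}

\section{Groups That Occur as Jacobians}
\label{Sec: Groups}

We now exhibit groups that occur for every $2$-connected graph, and then we treat fine subdivisions.

\subsection{Finite Jacobians}

By \cite[Thms.~2.12 and~2.15]{BF}, the finite Jacobians of a $2$-connected graph are those given by integer lengths. The first part of the next theorem replaces the divisibility statement of \cite[Cor.~2.18]{BF} by a formula. Write $w(T) = \prod_{e \notin T} \ell_e$ for the weight of a spanning tree $T$.

\begin{thm} \label{Thm: Finite}
Let $G$ be $2$-connected.
\begin{enumerate}
\item For positive integer lengths, $\#J(G,\ell) = \sum_T w(T) \big/ \gcd_T w(T)$.
\item The group $\ZZ/N\ZZ$ occurs for $G$ for all sufficiently large $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be the matrix of $\partial$ with one row omitted. Its maximal minors are $\pm 1$ at spanning trees and $0$ elsewhere. The rows of $R$, divided by $\ell$, span $W(\ell)$. The maximal minors of a basis of $W(\ell)_\ZZ$ have no common factor. Up to an overall sign, they are therefore the minors of $R$ multiplied by the numbers $w(T)/\gcd_T w(T)$. The Cauchy-Binet formula and \eqref{Eq: Jacobian} give (1).

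For (2) we use the conductances $t = 1/\ell$; the monomials of $K_G(t)$ are proportional to the weights $w(T)$. Fix an edge $e$ and write $K_G = K_{G-e} + t_e K_{G/e}$. The polynomials $K_{G-e}$ and $K_{G/e}$ are coprime by Lemma~\ref{Lem: Irreducible}, and each takes the value $1$ at the indicator vector of one of its spanning trees. By Lemma~\ref{Lem: Sieve} we can fix positive integer conductances off $e$ at which their values are coprime. Write these values as $\alpha P$ and $\beta Q$, where $\alpha$ and $\beta$ are the greatest common divisors of the respective monomials. If $a,b$ are coprime positive integers and $t_e = b\alpha/(a\beta)$, then (1) gives
\[
\#J(G, 1/t) = aP + bQ .
\]

The lattice $W' = \{s \in W(1/t)_\ZZ : s_e = 0\}$ does not depend on $t_e$. The group $J' = \Div^0(G)/\partial W'$ maps onto $J(G,1/t)$ with infinite cyclic kernel. So the order of its torsion subgroup divides both $P+Q$ and $2P+Q$, and hence equals $1$. Thus $J' \cong \ZZ$, and all of the groups $J(G,1/t)$ are cyclic.

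Finally, choose integers with $a_0P + b_0Q = 1$. The pairs $(a,b) = (Na_0 + xQ, Nb_0 - xP)$ satisfy $aP + bQ = N$ and $\gcd(a,b) = \gcd(N,x)$. They are positive for $x$ in an interval of length $N/(PQ)$. By inclusion-exclusion, this interval contains at least $\varphi(N)/(PQ) - 2^{\omega(N)}$ integers prime to $N$, where $\omega(N)$ is the number of prime factors of $N$. This quantity is positive for large $N$.
\end{proof}

\begin{remark} \label{Rem: Finite}
The exchange in the proof of Lemma~\ref{Lem: Irreducible} shows that each ratio of two lengths is a ratio of two weights. By (1), only finitely many $\ell$ up to scaling give a Jacobian of any prescribed order, and they can be listed. So one can decide whether a given \emph{finite} group occurs for $G$.
\end{remark}

\begin{example}
A triangle with lengths $1,2,3$ has Jacobian $\ZZ/6\ZZ$, but by (1) every finite Jacobian of a triangle has order at least $3$. Hence $\ZZ/2\ZZ$ is locally realized and does not occur, and Theorem~\ref{Thm: Local-Global} fails in rank zero.
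\end{example}

\subsection{Cyclic Torsion}

\begin{thm} \label{Thm: Cyclic}
If $G$ is $2$-connected, then $\ZZ^r \times \ZZ/N\ZZ$ occurs for $G$ whenever $1 \leq r \leq n-2$ and $N \geq 1$.
\end{thm}

By Lemma~\ref{Lem: Basic}(1), these groups and $\ZZ^{n-1}$ are the only infinite groups that can occur for an $n$-cycle. So they are precisely the infinite groups common to all $2$-connected graphs on $n$ vertices. The theorem follows by combining Theorem~\ref{Thm: Local-Global} with the next two lemmas.

\begin{lem}
Let $G$ be $2$-connected and $1 \leq k \leq n-1$. There are lengths $\ell$ such that $\dim W(\ell) = k$ and some element of $W(\ell)$ is nonzero on every edge of some cycle.
\end{lem}

\begin{proof}
Let $C$ be a cycle with the least possible number $c$ of edges. It suffices to find $\ell$ such that $\dim W(\ell) \geq k$, while the projection of $W(\ell)$ to $\QQ^C$ has dimension at most $k$ and contains a vector without zero entries. For if $\dim W(\ell) > k$, then some $s \in W(\ell)$ vanishes on $C$ and has $s_e \neq 0$ for some $e$. Applying Lemma~\ref{Lem: Basic}(3) to $e$ lowers the dimension by one and preserves the projection.

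If $c \leq k+1$, take all lengths equal to $1$. Otherwise $c \geq 3$, and $C$ has no chords. Let $S$ consist of $j = c-1-k$ consecutive vertices of $C$, and note that $1 \leq j \leq c-2$. Choose an injective $f : V \to \RR$ that is rational off $S$ and whose values on $S$ are linearly independent in $\RR/\QQ$. Put $\ell_e = |f(e^+) - f(e^-)|$, so that $f$ has slope $\pm 1$ on every edge. The lengths on $C$ span a space of dimension $j+1$ over $\QQ$, so the projection has dimension at most $c-j-1 = k$. There are $k-1$ vertices of $C$ that neither lie in $S$ nor have a neighbor in $S$. Their indicator functions and $f$ have linearly independent rational slopes, so $\dim W(\ell) \geq k$.
\end{proof}

\begin{lem}
If some element of $W(\ell)$ is nonzero on every edge of some cycle, then $\ell$ locally realizes $\ZZ/p^a\ZZ$ for every prime $p$ and every $a \geq 1$.
\end{lem}

\begin{proof}
Let $k = \dim W(\ell)$. Among the edges on which $W(\ell)$ does not vanish identically, choose a minimal set $F$ such that $F$ contains a cycle $C$ and the projection $W(\ell) \to \QQ^F$ is injective. The image $W_F \subset \QQ^F \subset \QQ^E$ lies in $\Sigma_p(\ell)$, as we see by letting $t_e \to 0$ for $e \notin F$.

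By Lemma~\ref{Lem: Basic}(2) we have $\#F > k$, so some edge can be removed from $F$ without losing injectivity. By minimality the remaining edges form a forest. Hence $C$ is the only cycle in $F$. Minimality also shows that $W_F$ contains the basis vector of each edge of $F \smallsetminus C$. So $W_F$ contains a vector with support exactly $C$. Rescaling the coordinates in $C$, we obtain $X \in \Sigma_p(\ell)$ that contains the unit flow $\gamma$ around $C$.

Put $\Lambda = X \cap \ZZ_p^E$. Since $k < \#F$, some $e \in F$ does not lie in the reduction of $\Lambda$ modulo $p$, and necessarily $e \in C$. Write $\Lambda = \ZZ_p \gamma \oplus \Lambda'$, where $\Lambda' = \{s \in \Lambda : s_e = 0\}$. The map $\partial$ identifies $\ZZ_p^F/\ZZ_p\gamma$ with a direct summand of $\ZZ_p^V$. Hence $\ZZ_p \partial e \oplus \partial \Lambda'$ is a direct summand of rank $k$. Multiplying the coordinate $e$ by $1 + p^a$ turns $\Lambda$ into a lattice with image $p^a \ZZ_p \partial e \oplus \partial \Lambda'$, as required.
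\end{proof}

\subsection{Fine Subdivisions}

For fine models of a tropical curve, Lemma~\ref{Lem: Basic}(1) gives the only restriction on infinite Jacobians.

\begin{thm} \label{Thm: Fine}
Let $H$ be a $2$-connected graph of genus $g$, and let $G$ be obtained by dividing each edge of $H$ into at least $g+2$ edges. Let $n = \#V(G)$, let $1 \leq r \leq n-1$, and let $A$ be a finite Abelian group. Then $\ZZ^r \times A$ occurs for $G$ if and only if $A$ can be generated by $\min(g, n-1-r)$ elements.
\end{thm}

We first examine the effect of adding one vertex.

\begin{lem} \label{Lem: Subdivide}
Let $G'$ be obtained from a $2$-connected graph $G$ by dividing an edge $e$ into $e'$ and $e''$. Then $\ZZ \times J(G,\ell)$ occurs for $G'$. If $J(G,\ell)$ is infinite, then it also occurs for $G'$.
\end{lem}

\begin{proof}
Give $e'$ and $e''$ the lengths $(1-u)\ell_e$ and $u\ell_e$, where $0<u<1$. If $u\ell_e$ lies outside the $\QQ$-span of the old lengths, the cycle equations force $s_{e'} = s_{e''}$. The new slope space is then $W(\ell)$ with one coordinate repeated, and its integer points have the same image under $\partial$. This proves the first claim.

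For rational $u$, the new slope space is the preimage of $W(\ell)$ under the substitution $s_e = (1-u)s_{e'} + us_{e''}$. These spaces lie in one torus orbit. As $u \to 0$ in $\QQ_p$, they converge to $W(\ell) \oplus \QQ e''$, where $e$ is identified with $e'$. Dividing by $\partial e''$ shows that this limit has the same $\Tor_p$ as $W(\ell)$. The second claim now follows from Theorem~\ref{Thm: Local-Global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Fine}]
Necessity is Lemma~\ref{Lem: Basic}(1). Let $d \leq g$ be the minimal number of generators of $A$, and put $h = \#E(H)$. We must realize all ranks $1 \leq r \leq n-1-d$.

We begin with small ranks. Fix a spanning tree $T$ of $H$, and form $G_1$ by dividing each of the $g$ remaining edges into two edges $e_i', e_i''$. Write the Sylow $p$-subgroup of $A$ as $\prod_{i=1}^g \ZZ/p^{a_i}\ZZ$. Assign the length $p^j$ to the edges of $T$, and the lengths $1+p^{a_i}$ and $-1$ to $e_i'$ and $e_i''$. As $j \to \infty$, the slope spaces converge $p$-adically to the span $X$ of the edges of $T$ and the vectors $e_i' + (1+p^{a_i})e_i''$. Contracting $T$ shows that $\Tor_p(X) \cong \prod_i \ZZ/p^{a_i}\ZZ$. So the unit lengths on $G_1$ locally realize every Sylow subgroup of $A$.

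Now divide one edge of $G_1$ at an irrational point. This repeats a coordinate of the slope space, so the same groups are still locally realized, and the rank becomes $1$. By Theorem~\ref{Thm: Local-Global}, $\ZZ \times A$ occurs for the resulting graph. It has $h+2$ vertices, and $G$ is a subdivision of it. Lemma~\ref{Lem: Subdivide} gives all ranks $1 \leq r \leq n-h-1$.

For large ranks, form $G_2$ by dividing each edge of $H$ into $g+1$ edges. Its number of vertices satisfies $2g+2 \leq n_2 \leq n-h$. It suffices to show that $\ZZ^{n_2-1-d} \times A$ occurs for $G_2$, since Lemma~\ref{Lem: Subdivide} then gives all ranks from $n_2-1-d$ to $n-1-d$.

Write $A = \ZZ^d/\Lambda$, let $\lambda_1, \ldots, \lambda_g$ generate $\Lambda$, and put $\lambda_0 = 0$. Choose $d$ of the fundamental cycles of $T$, and let $\alpha_\eps \in \ZZ^d$ list their values on the edge $\eps$ of $H$. Assign the vectors $\sigma_e = \alpha_\eps + \lambda_i$, for $0 \leq i \leq g$, to the successive edges $e$ of the path replacing $\eps$. Let $W_0$ be the image of the map $w \mapsto (\langle w, \sigma_e \rangle)_e$ on $\QQ^d$. The $\sigma_e$ generate $\ZZ^d$, so the integer points of $W_0$ correspond to $w \in \ZZ^d$. In this basis the rows of $\partial|_{W_0}$ generate $\Lambda$, so the torsion of its cokernel is $A$. By Theorem~\ref{Thm: Local-Global}, we need only find nonzero real lengths with slope space $W_0$.

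Let $\cY$ be the space of rational vectors $y$ for which there is a map $P: V(H) \to \QQ^d$ with $\sum_{e \subset \eps} y_e \sigma_e = P(\eps^+) - P(\eps^-)$ for all $\eps$. The $\sigma_e$ along each path span $\QQ^d$. Hence every $P$ arises, and no coordinate vanishes identically on $\cY$. Let $\ell$ be a combination of a basis of $\cY$ with $\QQ$-linearly independent real coefficients. Then $s \in W(\ell)$ if and only if $s$ satisfies the cycle equations of every $y \in \cY$. This holds for $s \in W_0$. Conversely, if it holds, then taking $P = 0$ and $y$ supported on one path gives $w_\eps \in \QQ^d$ with $s_e = \langle w_\eps, \sigma_e \rangle$ for $e \subset \eps$. Taking $P$ supported at one vertex shows that $w_\eps$ is constant along each cycle of $H$. As $H$ is $2$-connected, we conclude that $s \in W_0$.
\end{proof}

\section{The Universality Theorem}
\label{Sec: Universality}

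In this section we encode Diophantine equations in the sets $S(G)$ defined in the introduction. Recall that $\cD \subset \QQ$ is \textbf{Diophantine} if there is a polynomial $F$ with integer coefficients such that $\cD = \{\tau \in \QQ : F(\tau, u) = 0 \text{ for some } u \in \QQ^m\}$.

\begin{thm} \label{Thm: Universal}
From a polynomial defining a Diophantine set $\cD \subset \QQ^\times$, one can effectively construct a $2$-connected simple graph $G$ with $n \geq g+2$ that has the following property. For every $N \geq 2$, the group
\[
\ZZ^{n-1-g} \times (\ZZ/N\ZZ)^g
\]
occurs for $G$ if and only if $N$ divides the numerator \textup(in lowest terms\textup) of some element of $\cD$.
\end{thm}

For the next result we use Matiyasevich's theorem \cite{Ma} that recursively enumerable sets are Diophantine over $\ZZ$, and the theorem that $\ZZ$ is a Diophantine subset of $\QQ$ \cite[Thm.~A]{BB}.

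\begin{thm} \label{Thm: RE}
A set of positive integers equals $S(G)$ for some $2$-connected graph $G$ with $n \geq g+2$ if and only if it is nonempty, recursively enumerable, and closed under taking divisors. In particular, there is a $2$-connected simple graph $G$ for which no algorithm decides, given a prime $p$, whether $\ZZ^{n-1-g} \times (\ZZ/p\ZZ)^g$ occurs.
\end{thm}

We first pass from equations to configurations of subspaces, and from these to graphs. The two implications of Theorem~\ref{Thm: Universal} are proved in \S\ref{Sec: Necessity} and \S\ref{Sec: Sufficiency}, and Theorem~\ref{Thm: RE} is deduced in \S\ref{Sec: Undecidability}.

\subsection{Configurations of Subspaces}

\begin{define}
A \textbf{configuration problem} consists of:
\begin{itemize}
\item a finite set $I \supset \{0,1,2,3,4\}$ and numbers $a_i \in \{1,2,3\}$ for $i \in I$, with $a_0 = 3$ and $a_1 = a_2 = a_3 = a_4 = 2$;
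\item a set of ordered pairs $(i,j)$ with $i \neq j$ and $a_j \geq 2$, called \textbf{inclusions};
\item a set of mutually disjoint pairs $\{i,j\} \subset I \smallsetminus \{0,\ldots,4\}$ with $a_i = a_j = 2$, called \textbf{skew pairs}.
\end{itemize}
A \textbf{solution} is a family of subspaces $L_i$ of a $\QQ$-vector space with $\dim L_i = a_i$, such that $L_i \subset L_j$ for each inclusion and $L_i \cap L_j = 0$ for each skew pair. It has \textbf{parameter} $\kappa$ if $L_0$ has linear coordinates $X,Y,Z$ in which $L_1, L_2, L_3, L_4$ are the kernels of
\begin{equation} \label{Eq: Forms}
\lambda_1 = X, \qquad \lambda_2 = X - \kappa Y, \qquad \lambda_3 = Y, \qquad \lambda_4 = X - Y.
\end{equation}
\end{define}

The following lemma is a version of von Staudt's classical construction.

\begin{lem} \label{Lem: von Staudt}
Given a Diophantine set $\cD$, one can construct a configuration problem such that every solution has parameter $\tau^2$ for some $\tau \in \cD$, and every $\tau \in \cD$ gives a solution with parameter $\tau^2$.
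\end{lem}

\begin{proof}
Using inclusions, we can introduce points and lines of the projective plane of $L_0$ and prescribe incidences. To express that a point $P$ is not on a line $K$, introduce a new skew pair of subspaces $K' \supset P$ and $K'' \supset K$. This forces $P \not\subset K$. Conversely, if $P \not\subset K$, we may take $K'' = K$ and let $K'$ be spanned by $P$ and a vector outside $L_0$.

Start with four points and a line through each two of them, and require each line to miss the other two points. The points are then in general position. Choose affine coordinates $(x,y) = (X/Y, Z/Y)$ in which they are $(0,0)$, $(1,1)$, and the points at infinity of the two axes. Represent each of the variables $\tau, u_1, \ldots, u_m$ by a point that is on the $x$-axis and not on the line at infinity.

Given $(a,0)$ and $(b,0)$, we obtain $(a,1)$ and $(0,b)$ by drawing parallels to the $y$-axis and to the line through $(1,0)$ and $(0,1)$. The line through $(a,1)$ parallel to the join of $(0,1)$ and $(b,0)$ meets the $x$-axis in $(a+b,0)$. The line through $(0,b)$ parallel to the join of $(0,1)$ and $(a,0)$ meets it in $(ab,0)$. For all values of $a$ and $b$, each step joins two distinct points or intersects two distinct lines, so its result exists and is determined by two incidences.

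Write the defining polynomial as $F^+ - F^-$ with nonnegative coefficients. Construct the two points $(F^\pm(\tau,u), 0)$, and require one to lie on the vertical line through the other. Finally, let $L_1, L_2, L_3, L_4$ be the lines $x = 0$ and $x = \tau^2$, the line at infinity, and the line $x = 1$.
\end{proof}

\subsection{Construction of the Graph}

Fix a configuration problem as in Lemma~\ref{Lem: von Staudt}. Call an index \textbf{special} if it lies in $\{1,2,3,4\}$ or in a skew pair, and \textbf{ordinary} if it is neither special nor $0$.

We first build a graph $H_0$ in which each edge $\eps$ carries a positive integer $m(\eps)$, its \textbf{width}. For $m \geq 2$, a \textbf{link of width $m$} from $x$ to $x'$ consists of a new vertex $v$, one edge from $x$ to $v$, and $m-1$ edges from $v$ to $x'$, all of width $m$. Begin with vertices $z, y_1, y_2$, and $x_i$ for $i \in I$. Write $y(1) = y(2) = y_1$ and $y(3) = y(4) = y_2$. Add the following:
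\begin{itemize}
\item[(a)] for each ordinary $i$, exactly $a_i$ edges of width $a_i$ from $z$ to $x_i$;
\item[(b)] for each special $i$, two links of width $2$ from $z$ to $x_i$;
\item[(c)] for each inclusion $(i,j)$, a link of width $a_j$ from $x_i$ to $x_j$;
\item[(d)] for each skew pair $\{i,j\}$, four edges of width $4$ from $x_i$ to $x_j$;
\item[(e)] an edge of width $3$ from $z$ to $x_0$, and an edge of width $1$ from each of $y_1, y_2$ to $x_0$;
\item[(f)] for $1 \leq j \leq 4$, three edges of width $3$ from $y(j)$ to $x_j$, called the \textbf{$j$th bundle}.
\end{itemize}
Put $g = \#E(H_0) - 2$. Form $H$ by adding a vertex $*$ and an edge of width $g-2$ from each vertex of $H_0$, \emph{except $y_1$ and $y_2$}, to $*$. Then $H$ has genus $g$. Let $G$ be obtained from $H$ by replacing each edge $\eps$ by a directed path with $m(\eps)$ edges.

The graph $H_0 = H - *$ is connected. If any other vertex is deleted from $H$, then each remaining vertex is still joined to $*$, directly or through one of the three neighbors of $y_1$ or $y_2$. So $H$ and $G$ are $2$-connected. No two edges of width $1$ are parallel, so $G$ is simple. Since $g \geq 21$, two of the paths ending at $*$ already contain more than $g+2$ vertices.

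Let $T$ be the spanning tree of $H_0$ consisting of one edge from each family in (a), the first edge of every link, the second edge of one link from each pair in (b), and the three edges in (e). Then
\begin{equation} \label{Eq: Count}
\sum_{\eps \in T} m(\eps) = g .
\end{equation}
Indeed, the number of edges in a family (a) or in a link equals the width of its chosen or first edge. If there are $q$ skew pairs, then the other edges of $T$ have total width $2(2q+4) + 5 = 4q+13$, while (d), (e) and (f) contain $4q + 15$ edges.

For a function $f$ on vertices, write $D_{xx'}f = f(x') - f(x)$, and abbreviate $D_\eps = D_{\eps^-\eps^+}$.

\subsection{From Groups to Configurations}
\label{Sec: Necessity}

\begin{proof}[Proof of Theorem~\ref{Thm: Universal}, necessity]
Suppose $J(G,\ell) \cong \ZZ^{n-1-g} \times (\ZZ/N\ZZ)^g$ with $N \geq 2$, and put $W = W(\ell)$. By \eqref{Eq: Jacobian}, $\dim W = g$ and all $g$ invariant factors of $\partial|_{W_\ZZ}$ equal $N$. So the reduction of $W_\ZZ$ modulo $N$ consists of flows. It has $N^g$ elements, and therefore
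\begin{equation} \label{Eq: Flows}
W_\ZZ / NW_\ZZ \text{ is the group of all flows on $G$ with values in } \ZZ/N\ZZ .
\end{equation}
In particular, no nonzero element of $W$ is supported on a forest, since a primitive multiple of it would reduce to a nonzero flow.

Identify each element of $W$ with its potential $f$, normalized by $f(z) = 0$, and regard the coordinates $s_e$ as linear functionals on $W$. Let $L(x,x') \subset \RR$ be the image of $W$ under $D_{xx'}$, and let $L(\eps)$ be its image under $D_\eps$. Since $D_\eps = \sum_{e \subset \eps} \ell_e s_e$, we have $\dim_\QQ L(\eps) \leq m(\eps)$. The lengths along each path $\eps$ are linearly independent over $\QQ$, because a relation would be an element of $W$ supported on the path. Hence each $s_e$ with $e \subset \eps$ factors through $D_\eps$.

Consider the map $(D_\eps)_{\eps \in T} : W \to \bigoplus_{\eps \in T} L(\eps)$. An element of its kernel vanishes on $V(H_0)$, so its slopes vanish on all paths coming from $H_0$. The remaining paths form a tree, so the element is zero. By \eqref{Eq: Count}, the map is an isomorphism, and $\dim L(\eps) = m(\eps)$ for $\eps \in T$. Consequently, for $x,x' \in V(H_0)$,
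\begin{equation} \label{Eq: Path}
L(x,x') \text{ is the sum of the spaces $L(\eps)$ along the path from $x$ to $x'$ in $T$.}
\end{equation}

We claim that the spaces $L_i = L(z,x_i)$ solve the configuration problem. The paths in $T$ from $z$ to the various $x_i$ have no edges in common, so $L(x_i,x_j) = L_i + L_j$ for $i \neq j$. Consider a link of width $m$ from $x$ to $x'$ whose middle vertex $v$ is a leaf of $T$. By \eqref{Eq: Path} we have $L(x,x') \subset L(v,x')$, so $\dim L(x,x') \leq m$. Applied to (b), this shows that $\dim L_i = 2$ for special $i$; the other $L_i$ have the right dimension because they belong to single edges of $T$. Applied to (c), it shows that $L_i \subset L_j$ for each inclusion.

Next take a family of parallel paths from (d) or (f), and choose one edge of $G$ on each. Deleting these edges leaves $G$ connected, so flows take arbitrary values on them. By \eqref{Eq: Flows}, the corresponding functionals $s_e$ are linearly independent. In case (d) this gives $\dim(L_i + L_j) \geq 4$, which proves the claim. The solution therefore has parameter $\kappa = \tau^2$ for some $\tau \in \cD$.

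It remains to obtain a congruence for $\tau$. Let $F_1$ and $F_2$ be the sets of edges of $G$ at $y_1$ and $y_2$. Each has seven elements, all directed away from the vertex. By \eqref{Eq: Path}, the space $L(y(j),x_j)$ contains $L_0$ and $L(y(j),x_0)$. Its dimension is at most $3$, so it equals $L_0$. The three functionals $s_e$ with $e \in F_1 \cup F_2$ in the $j$th bundle are independent, so they form a basis of the functionals that factor through $D_{y(j)x_j}$. With $\lambda_j$ as in \eqref{Eq: Forms}, we may thus write
\[
\sigma_j := \lambda_j \circ D_{y(j)x_j} = \sum_e b_e s_e,
\]
the sum being over these three edges, with the $b_e$ not all zero. Since $\lambda_j$ vanishes on $L_j$,
\[
\sigma_j(f) = -\lambda_j(f(x_0)) + \lambda_j(D_{y(j)x_0}f).
\]
The last term is a fixed multiple of the slope on the edge from $y(j)$ to $x_0$. So each relation $\sum c_j\lambda_j = 0$ gives a vector $\rho(c) \in \QQ^{F_1 \cup F_2}$ orthogonal to $W$, whose entries in the $j$th bundle are $c_jb_e$. The map $c \mapsto \rho(c)$ is linear and injective. The relations $c$ are spanned by the rows of
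\begin{equation} \label{Eq: Relations}
\begin{pmatrix} 1 & -1 & -\tau^2 & 0 \\ 1 & 0 & -1 & -1 \end{pmatrix}.
\end{equation}

The integer vectors of the form $\rho(c)$ reduce modulo $N$ to a group of order $N^2$, which is orthogonal to all flows by \eqref{Eq: Flows}. As $G - \{y_1,y_2\}$ is connected, any two edges of $F_1$, or of $F_2$, lie on a cycle with no further edge in $F_1 \cup F_2$. So every vector in this group is constant on $F_1$ and on $F_2$. There are only $N^2$ such vectors. Hence we can find integer vectors $\rho = \rho(c)$ and $\rho' = \rho(c')$ congruent modulo $N$ to the indicator vectors of $F_1$ and $F_2$.

Choose $e_j \in F_1 \cup F_2$ in the $j$th bundle, and put $\Delta_{ij} = \rho_{e_i}\rho'_{e_j} - \rho_{e_j}\rho'_{e_i}$. Then
\[
\Delta_{12} \equiv \Delta_{34} \equiv 0, \qquad \Delta_{14} \equiv \Delta_{23} \equiv 1 \pmod N .
\]
Up to a factor independent of $i$ and $j$, the number $\Delta_{ij}$ is $b_{e_i}b_{e_j}$ times the corresponding minor of \eqref{Eq: Relations}. The minors indexed by $12, 34, 14, 23$ are $1, \tau^2, -1, 1$. Therefore
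\[
\Delta_{12}\Delta_{34} = -\tau^2 \Delta_{14}\Delta_{23}.
\]
It follows that $N^2$ divides the numerator of $\tau^2$, so $N$ divides the numerator of $\tau$.
\end{proof}

\subsection{From Configurations to Groups}
\label{Sec: Sufficiency}

\begin{proof}[Proof of Theorem~\ref{Thm: Universal}, sufficiency]
Let $N \geq 2$ divide the numerator of $\tau \in \cD$. Let $\cO$ be the ring of rational numbers with denominator prime to $N$, so that $0 \neq \tau \in N\cO$. Take a solution $(L_i)$ with parameter $\tau^2$ in a finite-dimensional space $U$. We will construct first the potentials, then their slopes, and last the lengths.

The forms
\[
\mu_1 = X, \qquad \mu_2 = \tau^2Y - X, \qquad \mu_3 = \tau Y, \qquad \mu_4 = \tau(X-Y)
\]
on $L_0$ have kernels $L_1, \ldots, L_4$, and they satisfy $\mu_1 + \mu_2 = \tau\mu_3$ and $\mu_3 + \mu_4 = \tau\mu_1$. Let $v_1 = (0,N,0)$ and $v_2 = (N,0,0)$ in the coordinates $X,Y,Z$. Let $\cW$ be the space of functions $f : V(H_0) \to U$ such that
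\[
f(z) = 0, \qquad f(x_i) \in L_i, \qquad f(y_h) - f(x_0) \in \QQ v_h \quad (h = 1,2),
\]
and such that $f(v) \in L_j$ whenever $v$ is the middle vertex of a link ending at $x_j$. Put $L(\eps) = D_\eps\cW$. Going through (a)--(f), we see that $\dim L(\eps) = m(\eps)$ for every edge of $H_0$. Moreover, $\cW$ consists of all $f$ with $f(z) = 0$ and $D_\eps f \in L(\eps)$ for $\eps \in T$. Thus $\dim \cW = g$ by \eqref{Eq: Count}.

\emph{Functionals on $H_0$.} For each edge $\eps$ of $H_0$ we choose $\phi_\eps \in L(\eps)^*$, and we put $\alpha_\eps = \phi_\eps \circ D_\eps \in \cW^*$. In each family (a), (d) or (f), and in each link, all edges have the same space $L(\eps)$, and their number is its dimension. We let their forms $\phi_\eps$ be a basis of its dual. In the $j$th bundle we take a basis whose sum is $\mu_j$. We also arrange that some form in the first bundle has value $1$ at $v_1$, and some form in the third bundle has value $1$ at $v_2$. On the edge from $z$ to $x_0$ we take $\phi_\eps = Z$. On the edges from $y_1$ and $y_2$ to $x_0$ we let $\alpha_\eps$ be, respectively,
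\[
\beta_1(f) = \tau\mu_3\big(f(y_1) - f(x_0)\big), \qquad \beta_2(f) = \tau\mu_1\big(f(y_2) - f(x_0)\big).
\]
The sum of the $\alpha_\eps$ over the $j$th bundle is $\sigma_j(f) = -\mu_j(f(y(j)))$. Since $\mu_3(v_2) = \mu_1(v_1) = 0$, we obtain
\begin{equation} \label{Eq: Balance}
\sigma_1 + \sigma_2 + \beta_1 = \tau\sigma_3, \qquad \sigma_3 + \sigma_4 + \beta_2 = \tau\sigma_1 .
\end{equation}

The $g$ functionals $\alpha_\eps$ other than $\beta_1, \beta_2$ form a basis of $\cW^*$. To see this, suppose they all vanish at $f$. From (a) and (d) we get $f(x_i) = 0$ for $i \notin \{0,\ldots,4\}$. From (f) we get $f(x_j) = f(y(j))$ and $\sigma_j(f) = 0$ for $1 \leq j \leq 4$. Then \eqref{Eq: Balance} gives $\beta_h(f) = 0$, and so $f(y_h) = f(x_0)$ for $h = 1,2$. Thus $f(x_0)$ lies in $L_1 \cap L_3 \cap \ker Z = 0$. Finally, the functionals of each link force $f$ to vanish at its middle vertex.

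Let $\cM$ be the $\cO$-span of this basis; by \eqref{Eq: Balance} it also contains $\beta_1$ and $\beta_2$. For $x \in V(H_0)$ put
\[
\delta_x = \sum_{\eps^+ = x} \alpha_\eps - \sum_{\eps^- = x} \alpha_\eps \in \cM,
\]
where the sums are over edges of $H_0$. By \eqref{Eq: Balance}, both $\delta_{y_1}$ and $\delta_{y_2}$ lie in $N\cM$.

\emph{Extension to $H$.} Let $f_h \in \cW$ take the value $v_h$ at $y_h$ and vanish elsewhere. The span $\cW_0$ of $f_1, f_2$ is the space of all elements of $\cW$ that vanish off $\{y_1,y_2\}$. Let $\Theta : \cW \to U' = \cW/\cW_0$ be the quotient map. Extend each $f \in \cW$ to a function $V(H) \to U \oplus U'$ by setting $f(*) = \Theta f$. For each edge $\eps$ ending at $*$, the map $D_\eps$ has kernel $\cW_0$. So $L(\eps) = D_\eps\cW$ again has dimension $m(\eps) = g-2$.

By our choices in the first and third bundles, there are $\eta_1, \eta_2 \in \cM$ whose restrictions to $\cW_0$ are dual to $f_1, f_2$. For $x \neq y_1,y_2$, the number $\delta_x(f_h)$ is $0$, some $-\mu_j(v_h)$, or $\beta_h(f_h)$. In each case it lies in $N\cO$. For the edge $\eps$ from $x$ to $*$, put
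\[
\alpha_\eps = \delta_x - \delta_x(f_1)\eta_1 - \delta_x(f_2)\eta_2 .
\]
This functional vanishes on $\cW_0$, so it factors through $D_\eps$, and it is congruent to $\delta_x$ modulo $N\cM$. The $\alpha_\eps$ now form a flow on $H$ with values in $\cM/N\cM$: we have checked the condition at every vertex but $*$, and there it follows by summation.

\emph{The lengths.} For each edge $\eps$ of $H$, let $R_\eps \subset \cW^*$ be the $m(\eps)$-dimensional space of functionals that factor through $D_\eps$. The set $\alpha_\eps + N(\cM \cap R_\eps)$ spans $R_\eps$. Choose from it a basis $(s_e)_{e \subset \eps}$, indexed by the edges of the path. Then
\[
D_\eps = \sum_{e \subset \eps} \ell_e s_e
\]
for a unique basis $(\ell_e)_{e \subset \eps}$ of $L(\eps)$. After embedding $U \oplus U'$ linearly in $\RR$, we have $\ell \in (\RR^\times)^{E(G)}$. The map $f \mapsto (s_e(f))_e$ is an injection $\cW \to W(\ell)$.

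We show that it is onto. Let $s \in W(\ell)$ have potential $f$ with $f(z) = 0$. Then $D_\eps f \in L(\eps)$ for each edge of $H$. The edges of $T$ show that $f$ agrees on $V(H_0)$ with an element of $\cW$. Subtracting it, we may assume that $f$ vanishes on $V(H_0)$. For each $x \in V(H_0) \smallsetminus \{y_1,y_2\}$, there is now some $f^x \in \cW$ with $f(*) = \Theta f^x - f^x(x)$. The components in $U'$ show that the $f^x$ are congruent modulo $\cW_0$, so we may replace them by a single $f'$. The components in $U$ then give $f'(x) = f'(z) = 0$ for all these $x$. Hence $f' \in \cW_0$ and $f(*) = 0$. Since the lengths along each path are linearly independent, $s = 0$.

Thus $\dim W(\ell) = g \leq n-2$. The $s_e$ generate $\cM$ modulo $N\cM$, and $N$ lies in every maximal ideal of $\cO$, so they generate $\cM$ by Nakayama's lemma. If $f \in \cW$ has integer slopes, it follows that every element of $N\cM$ takes a value in $N\cO$ at $f$. The $s_e$ form a flow on $G$ modulo $N\cM$, so $\partial W(\ell)_\ZZ \subset N\ZZ^{V(G)}$. By Corollary~\ref{Cor: Divisible}, the group $\ZZ^{n-1-g} \times (\ZZ/N\ZZ)^g$ occurs for $G$.
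\end{proof}

\subsection{Undecidability}
\label{Sec: Undecidability}

\begin{proof}[Proof of Theorem~\ref{Thm: RE}]
Let $G$ be $2$-connected with $n \geq g+2$. Theorem~\ref{Thm: Cyclic} gives $1 \in S(G)$. If the lengths $\ell$ show that $N \in S(G)$, then $\dim W(\ell) = g$ and $\partial W(\ell)_\ZZ \subset N\ZZ^V$. So every divisor of $N$ lies in $S(G)$, by Corollary~\ref{Cor: Divisible}.

The space $W(\ell)$, and with it $J(G,\ell)$, can be computed from the smallest subspace $\cY \subset \QQ^E$ whose real span contains $\ell$. Indeed, $W(\ell)$ is defined by the cycle equations of a basis of $\cY$. The subspaces that arise from positive $\ell$ are exactly those containing a positive rational vector. These can be enumerated, so $S(G)$ is recursively enumerable.

Conversely, let $S$ be nonempty, recursively enumerable, and closed under taking divisors. By \cite{Ma} and \cite[Thm.~A]{BB}, it is a Diophantine subset of $\QQ^\times$. Theorem~\ref{Thm: Universal} with $\cD = S$ gives a simple graph with $S(G) = S$. For the last assertion, let $S$ consist of $1$ and a set of primes that is recursively enumerable but not recursive.
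\end{proof}

\begin{remark} \label{Rem: Uniform}
If the graph is part of the input, the negative solution of Hilbert's tenth problem over $\QQ$ \cite{OAI} suffices. Given a polynomial $F(u)$, apply Theorem~\ref{Thm: Universal} to the set defined by $(\tau-2)^2 + F(u)^2$. Then $\ZZ^{n-1-g} \times (\ZZ/2\ZZ)^g$ occurs for the resulting graph if and only if $F$ has a rational zero. By Remark~\ref{Rem: Finite}, neither undecidability statement would hold for finite groups alone.
\end{remark}

\end{document}
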